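\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\CH}{ConvHull}
\newcommand{\hil}{\mathrm{d}_{\Omega}}
\newcommand{\haus}{\mathrm{d}_{\Omega}^{\mathrm{Haus}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}

\begin{document}

\title[One dimensional boundary faces]{A short proof of the Islam--Zimmer theorem on one dimensional boundary faces}
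\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Islam and Zimmer: a convex co-compact subgroup of $\PGL_d(\Rb)$ is hyperbolic relative to virtually Abelian subgroups of rank two exactly when its ideal boundary has no face of dimension two or more. All four equivalent conditions in their statement are covered. The proof does not use the theory of convex sets with isolated simplices. Its main tool is a lemma about rays which leave a properly embedded triangle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the convex co-compact subgroups of $\PGL_d(\Rb)$ introduced by Danciger--Gu\'eritaud--Kassel~\cite{DGK}. Islam and Zimmer~\cite{IZa} showed that the ideal boundary of such a group detects whether it is hyperbolic relative to virtually Abelian subgroups of rank two. Their proof is a reduction to their long paper~\cite{IZb} on isolated simplices. Here we prove the theorem directly. Besides textbook facts, we quote only the general results on relative hyperbolicity stated in Section~\ref{sec:relhyp}.

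The statement requires some vocabulary. Let $\Omega \subset \Pb(\Rb^d)$ be a properly convex domain, that is, a bounded open convex subset of an affine chart. We write $\hil$ for its Hilbert metric and $\Aut(\Omega)$ for its stabilizer in $\PGL_d(\Rb)$. If $\Gamma \subset \Aut(\Omega)$ is discrete, then $\Lc_\Omega(\Gamma) \subset \partial\Omega$ is the set of accumulation points of all the orbits $\Gamma \cdot p$ with $p \in \Omega$, and $\Cc_\Omega(\Gamma)$ is the intersection of $\Omega$ with the convex hull of $\Lc_\Omega(\Gamma)$.

\begin{definition}[\cite{DGK}]
An infinite discrete group $\Gamma \subset \Aut(\Omega)$ is \emph{convex co-compact} if $\Gamma \backslash \Cc_\Omega(\Gamma)$ is compact and non-empty.
\end{definition}

\begin{definition}
A \emph{triangle} will always mean a properly embedded two dimensional simplex in $\Cc_\Omega(\Gamma)$. In other words, it is a relatively open projective $2$-simplex $S \subset \Cc_\Omega(\Gamma)$ whose boundary $\partial S := \overline{S} \setminus S$ lies in $\partial\Omega$.
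\end{definition}

The \emph{face} $F_\Omega(x)$ of $x \in \overline{\Omega}$ is the union of $\{x\}$ with all open segments in $\overline{\Omega}$ through $x$. By Benoist~\cite{B04} and Danciger--Gu\'eritaud--Kassel~\cite{DGK}, a convex co-compact group is word hyperbolic exactly when all faces in its ideal boundary are points. The theorem we reprove handles the next dimension.

\begin{theorem}[{Islam--Zimmer~\cite[Theorem 1.6]{IZa}}]\label{thm:main}
(see Section~\ref{sec:proof}) Let $\Omega \subset \Pb(\Rb^d)$ be a properly convex domain, let $\Gamma \subset \Aut(\Omega)$ be convex co-compact, and put $\Cc := \Cc_\Omega(\Gamma)$. The following conditions are equivalent:
\begin{enumerate}
\item $\dim F_\Omega(x) \leq 1$ for every $x \in \overline{\Cc} \cap \partial\Omega$,
\item the triangles form a closed and discrete set in the local Hausdorff convergence topology induced by $\hil$,
\item $(\Cc,\hil)$ is hyperbolic relative to a (possibly empty) collection of triangles,
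\item $\Gamma$ is hyperbolic relative to a (possibly empty) collection of virtually Abelian subgroups of rank two.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{IZa} only $(1) \Rightarrow (2)$ is proved directly. The other implications come from the main theorems of~\cite{IZb}. Those theorems cover simplices of every dimension, and their proofs use strongly isolated families, linear projections onto simplices, and a projective flat torus theorem. None of these is needed below. The variants for naive convex co-compact groups in~\cite{IZa} are separate statements, which we do not treat.
\end{remark}

\begin{remark}
Other criteria for relative hyperbolicity in this setting are due to Weisman~\cite[Theorem 1.16]{W}, Islam--Zimmer~\cite{IZc}, and Blayac--Viaggi~\cite[Section 6]{BV}. They collapse parts of the ideal boundary and apply Yaman's theorem, a strategy which~\cite{IZc} traces back to Choi. We follow that strategy but use none of their results. These criteria start from a family which is already known to be strongly isolated, or to account for every segment in the ideal boundary.
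\end{remark}

\subsection{Outline of the proof}
Call a ray \emph{flat} if it lies in a triangle, and assume (1). Suppose that a sequence of rays converges into a triangle $S$, but that none of them ends on $\partial S$. Lemma~\ref{lem:exit} says that, seen from the points where they are at distance one from $S$, these rays converge to a ray which is not flat. This single statement shows that
\begin{itemize}
\item the set of triangles is discrete,
\item every segment in the ideal boundary lies on the boundary of a triangle, and
\item all remaining points of the ideal boundary are conical limit points.
\end{itemize}
The points at distance one from $S$ also show that $\partial S$ collapses to a bounded parabolic point. For the converse, a face of dimension at least two produces infinitely many triangles through one ray (Lemma~\ref{lem:bigface}), and this rules out (2), (3), and (4) together.

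Several ingredients are borrowed, and we include their proofs. Lemma~\ref{lem:faces} is from~\cite[Section 4]{DGK}. Lemma~\ref{lem:benoist} is the rescaling argument of Benz\'ecri~\cite{Bz} and Benoist~\cite[Proposition 2.5]{B04}, and Lemma~\ref{lem:bigface} is a metric form of Benz\'ecri's construction of a cone over a face. Lemma~\ref{lem:touch} condenses~\cite[Proposition 4.4 and Lemma 6.2]{IZa}. Lemma~\ref{lem:periodic} is a standard argument for isolated flats~\cite{HK}, and versions of Lemma~\ref{lem:conv} appear in~\cite{W,IZc}. Finally, the device of recentering at distance one from a triangle is used in~\cite[Lemma 6.5]{IZa} to prove discreteness. Our main observation is that, once it is stated for arbitrary rays, it also replaces the appeal to~\cite{IZb} in the forward direction.

\section{Preliminaries}

From now on $\Omega$, $\Gamma$, and $\Cc$ are as in Theorem~\ref{thm:main}, and $\Lambda := \overline{\Cc} \cap \partial\Omega$. Segments and convex hulls are taken inside $\overline{\Omega}$. Closures and limits refer to the topology of $\Pb(\Rb^d)$.

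\subsection{The Hilbert metric and faces}
The faces partition $\overline{\Omega}$, and each is convex and open in its span. The relative interior of a convex subset of $\overline{\Omega}$ lies in a single face. The closure of every face contains an extreme point, that is, a point $e$ with $F_\Omega(e) = \{e\}$.

Fix a closed convex cone $K \subset \Rb^d$ over $\overline{\Omega}$ and write $u \leq v$ when $v-u \in K$. For $x,y \in \overline{\Omega}$ put
\[
\hil(x,y) := \inf\left\{ \log\lambda : \lambda^{-1}u \leq v \leq \lambda u \text{ for some lifts } u,v \in K \setminus \{0\} \text{ of } x,y \right\}.
\]
This is an $\Aut(\Omega)$-invariant metric with values in $[0,\infty]$. It is finite exactly when $F_\Omega(x) = F_\Omega(y)$, and on $\Omega$ it is the Hilbert metric; see~\cite[Chapters 1 and 2]{LN} and compare~\cite[Section 2]{Bl}. On $\Omega$ it is proper and induces the usual topology, its balls are convex, and segments are geodesics.

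\begin{observation}\label{obs:metric} \
\begin{enumerate}
\item $\hil$ is lower semicontinuous on $\overline{\Omega} \times \overline{\Omega}$. So two convergent sequences at bounded distance from each other have limits in the same face, and the limits are equal if the distance tends to zero.
\item If $\hil(x,x') \leq r$ and $\hil(y,y') \leq r$, then every point of $[x,y]$ is within distance $r$ of a point of $[x',y']$.
\item If $A \subset \overline{\Omega}$ is compact and $x_n \to x$, then $\liminf \hil(x_n,A) \geq \hil(x,A)$. The right side is positive if $x \notin A$, and infinite if $A \cap F_\Omega(x) = \emptyset$.
\item Let $p \in \Omega$, $x \in \partial\Omega$, and $y \in F_\Omega(x)$. If $q_n \in [p,x)$ converge to $x$, then there are $y_n \in [p,y)$ converging to $y$ with $\hil(q_n,y_n)$ bounded.
\end{enumerate}
\end{observation}

\begin{proof}
If $\lambda^{-1}u \leq v \leq \lambda u$ with $\|u\|=1$ and $\lambda$ bounded, then $v$ stays in a compact subset of $K \setminus \{0\}$. So these inequalities pass to limits, which gives (1). They can also be scaled and added, which gives (2). Part (3) follows from (1) and compactness. In (4), choose $y_n$ using (2). By (1) these points accumulate only in $[p,y] \cap F_\Omega(x) = \{y\}$.
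\end{proof}

The group $\Gamma$ acts properly on $\Omega$ and co-compactly on $\Cc$. Hence $\Cc$ is closed in $\Omega$ and $\overline{\Cc} = \Cc \cup \Lambda$. By the \v{S}varc--Milnor lemma, $\Gamma$ is finitely generated and the orbit maps $\Gamma \to \Cc$ are quasi-isometries. We say that a sequence $(\gamma_n)$ in $\Gamma$ \emph{recenters} a sequence $(q_n)$ in $\Cc$ if $\gamma_n q_n$ converges to a point of $\Cc$. Every sequence in $\Cc$ has a subsequence which can be recentered.

\subsection{Triangles and rays}
A \emph{ray} is a segment $[p,x)$ with $p \in \Cc$ and $x \in \Lambda$. Convergence of rays, of triangles, and of convex hulls of three points will mean convergence of their endpoints or vertices. It implies Hausdorff convergence of the closures in $\overline{\Omega}$.

\begin{observation}\label{obs:triangles} \
\begin{enumerate}
\item If $[a,b] \cup [b,c] \cup [c,a] \subset \Lambda$ and $\CH(a,b,c)$ meets $\Omega$, then $a,b,c$ are the vertices of a triangle.
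\item A sequence of triangles meeting a fixed compact subset of $\Omega$ subconverges to a triangle. In particular, a ray which is a limit of flat rays is flat.
\item The plane spanned by a triangle $S$ meets $\overline{\Omega}$ exactly in $\overline{S}$.
\item Every triangle is isometric to a normed plane, on which the automorphisms fixing its three vertices act by translations.
\end{enumerate}
\end{observation}

\begin{proof}
In (1) the hull is larger than the union of the three segments. So $a,b,c$ are not collinear, and the face containing the relative interior of the hull is $\Omega$. Applying (1) to limits of vertices gives (2). For (3), note that $S$ is open and closed in the intersection of its plane with $\Omega$. For (4), take logarithms of homogeneous coordinates in $S$. This identifies $S$ with $\Rb^3/\Rb(1,1,1)$ with the norm $\frac12\max_{i,j}(t_i-t_j)$.
\end{proof}

\subsection{Local Hausdorff convergence topology}
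This topology on the non-empty closed subsets of $\Omega$ is generated by the sets
\[
\left\{ A : \haus(A \cap B, A_0 \cap B) < \epsilon \right\},
\]
where $A_0$ is closed, $B$ is an open metric ball, and $\epsilon>0$. The Hausdorff pseudo-distance $\haus$ is taken to be infinite if one of the two sets is empty.

\begin{observation}\label{obs:locfin}
Condition (2) of Theorem~\ref{thm:main} holds if and only if each compact subset of $\Omega$ meets only finitely many triangles.
\end{observation}

\begin{proof}
Each non-empty closed set has a neighborhood whose members all meet one ball. Under the finiteness condition this neighborhood contains finitely many triangles. Since points are closed in this topology, (2) follows.

If the finiteness condition fails, then a sequence of distinct triangles $S_n$ converges to a triangle $S$. Let $B$ be an open ball meeting $S$. By convexity $S \cap B$ is dense in $S \cap \overline{B}$, so $\haus(S_n \cap B, S \cap B) \to 0$. Thus $S$ is not isolated.
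\end{proof}

\section{Relatively hyperbolic spaces and groups}\label{sec:relhyp}

As in~\cite{IZa}, a complete geodesic space is \emph{hyperbolic relative to} a collection of subsets if it is asymptotically tree-graded with respect to that collection in the sense of~\cite{DS}. For a finitely generated group and finitely many subgroups, one uses a Cayley graph and the left cosets. This agrees with the other standard definitions, see~\cite[Theorem 8.5]{DS} and~\cite{H}. The empty collection corresponds to Gromov hyperbolicity, and every space is hyperbolic relative to itself.

\begin{theorem}[{Dru\c{t}u--Sapir~\cite[Theorems 4.1 and 5.1, Corollary 5.8, Lemma 4.15]{DS}}]\label{thm:DS}
Let $X$ be hyperbolic relative to $\Pc$.
\begin{enumerate}
\item For each $r$, the $r$-neighborhoods of two distinct members of $\Pc$ have bounded intersection.
\item If $f : X \to Y$ is a quasi-isometry of complete geodesic spaces, then $Y$ is hyperbolic relative to the sets $f(P)$, $P \in \Pc$. These may be replaced by sets at uniformly bounded Hausdorff distance from them.
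\item The image of a quasi-isometric embedding $\Rb^2 \to X$ lies in a bounded neighborhood of a member of $\Pc$.
\end{enumerate}
Moreover, the peripheral subgroups of a relatively hyperbolic group are undistorted.
\end{theorem}

\begin{corollary}\label{cor:planes}
Let $X$ be hyperbolic relative to subsets which are each quasi-isometric to $\Rb^2$. Then two quasi-isometrically embedded planes in $X$ with unbounded intersection are at finite Hausdorff distance.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:DS}, both lie in a bounded neighborhood of the same peripheral set. It remains to recall the standard fact that a quasi-isometric embedding $f : \Rb^2 \to \Rb^2$ is coarsely onto. After a bounded perturbation $f$ is continuous. Fix $y \in \Rb^2$. On a large circle about $0$, the loops $u \mapsto f(u)-y$ and $u \mapsto f(u)-f(-tu)$, for $0 \leq t \leq 1$, are all homotopic in $\Rb^2 \setminus \{0\}$. For $t=1$ the loop is an odd map, so its winding number is odd. Hence $y \in f(\Rb^2)$.
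\end{proof}

Next let a group $G$ act by homeomorphisms on a compact metrizable space $M$. This is a \emph{convergence action} if every sequence of distinct elements has a subsequence which converges to a constant, locally uniformly on the complement of one point. A point $m \in M$ is \emph{conical} if there are $g_n \in G$ and $a \neq a'$ in $M$ such that $g_n m \to a'$ and $g_n m' \to a$ for all $m' \neq m$. It is \emph{bounded parabolic} if its stabilizer is infinite and acts properly discontinuously and co-compactly on $M \setminus \{m\}$. In a convergence action no point is both~\cite{T}.

\begin{theorem}[{Yaman~\cite[Theorem 0.1]{Y}}]\label{thm:yaman}
Suppose a finitely generated group $G$ has a convergence action on a non-empty perfect compact metrizable space in which every point is conical or bounded parabolic. Suppose also that the bounded parabolic points form finitely many orbits and have finitely generated stabilizers. Then $G$ is hyperbolic relative to the stabilizers of a set of representatives of these orbits.
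\end{theorem}

\section{Properties of recentered rays}

\subsection{Faces of any dimension}
The first three lemmas make no assumption on the faces.

\begin{lemma}\label{lem:faces}
If $x \in \Lambda$, then $F_\Omega(x) \subset \Lambda$.
\end{lemma}

\begin{proof}
Let $(\gamma_n)$ recenter points $q_n$ tending to $x$ along a ray. Given $y \in F_\Omega(x)$, take $y_n \to y$ as in Observation~\ref{obs:metric}(4). Along a subsequence, $\gamma_n y_n \to z \in \Omega$. Then $\hil(\gamma_n^{-1}z,y_n) \to 0$, so $\gamma_n^{-1}z \to y$. Thus $y \in \Lc_\Omega(\Gamma) \subset \Lambda$.
\end{proof}

\begin{lemma}\label{lem:benoist}
Let $(\gamma_n)$ recenter points $q_n$ tending to $x$ along a ray $[p,x)$.
\begin{enumerate}
\item If $A \subset \overline{\Cc}$ is compact and disjoint from $F_\Omega(x)$, then the sets $\gamma_n A$ accumulate only in $\Lambda$.
\item Let $\Delta \subset \overline{\Cc}$ be the convex hull of three points. Suppose that $\Delta$ contains $x$ and meets $\Omega$, and that each side of $\Delta$ either lies in $\Lambda$ or is disjoint from $F_\Omega(x)$. Then $\gamma_n\Delta$ subconverges to the closure of a triangle.
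\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\hil(q_n,A) \to \infty$ by Observation~\ref{obs:metric}(3). In (2), it follows that the sides of any limit of $\gamma_n\Delta$ lie in $\Lambda$. Since $\Delta$ contains a ray ending at $x$, Observation~\ref{obs:metric}(2) shows that $\hil(q_n,\Delta)$ is bounded. So the limit meets $\Omega$, and Observation~\ref{obs:triangles}(1) applies.
\end{proof}

\begin{lemma}\label{lem:bigface}
If $\dim F_\Omega(x) \geq 2$ for some $x \in \Lambda$, then there are distinct triangles $S_1,S_2,\dots$ which contain a common ray and satisfy $\haus(S_1,S_2) = \infty$.
\end{lemma}

\begin{proof}
Put $F := F_\Omega(x)$, so that $\overline{F} \subset \Lambda$ by Lemma~\ref{lem:faces}. Choose distinct maximal segments $I_1,I_2,\dots$ of $\overline{F}$ through $x$, with one endpoint of $I_1$ an extreme point. Their relative interiors lie in $F$, and their endpoints do not. Fix $p \in \Cc$, let $\Delta_k := \CH(\{p\} \cup I_k)$, and let $(\gamma_n)$ recenter points $q_n$ tending to $x$ along $[p,x)$. By Lemma~\ref{lem:benoist} and a diagonal argument, we may assume that $\gamma_n\Delta_k$ converges to the closure of a triangle $S_k$ for every $k$, and that $\gamma_n[q_n,x)$ converges to a ray. This ray lies in every $S_k$.

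We claim that
\[
\haus(S_k,S_j) \geq \hil(y,\Delta_j) \quad \text{for all } y \in I_k.
\]
By Observation~\ref{obs:metric}(3) it is enough to treat $y \in I_k \cap F$. Take $y_n \in [p,y)$ as in Observation~\ref{obs:metric}(4). Along a subsequence, $\gamma_n y_n \to y' \in S_k$. Each $z' \in S_j$ is a limit of points $\gamma_n z_n$ with $z_n \in \Delta_j$, so $\hil(y',z') = \lim \hil(y_n,z_n) \geq \hil(y,\Delta_j)$. This proves the claim.

Now let $j \neq k$ and let $y$ be an endpoint of $I_k$. Since $\Delta_j \cap \partial\Omega = I_j$, we have $y \notin \Delta_j$. So $\hil(y,\Delta_j)$ is positive, and it is infinite when $y$ is an extreme point.
\end{proof}

\subsection{Faces of dimension at most one}
\emph{In the rest of this section we assume condition (1) of Theorem~\ref{thm:main}.} Every convex subset of $\Lambda$ then has dimension at most one.

\begin{lemma}\label{lem:touch}
If $S$ is a triangle, $x \in \partial S$, and $[x,y] \subset \Lambda$, then $y \in \partial S$.
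\end{lemma}

\begin{proof}
Otherwise $y$ is not in the plane of $S$. If $w$ lies in an open edge $E$ of $S$, then $(w,y)$ lies in the relative interior of the two dimensional set $\CH(E \cup \{y\})$, and hence in $\Omega$. In particular $x$ is a vertex of $S$. Pick points $y_1,y_2$ on the two open edges at $x$, and put $y_3 := y$. Then
\[
[x,y_i] \subset \Lambda \quad \text{and} \quad (y_i,y_j) \subset \Omega \quad \text{for all } i \neq j.
\]
Comparing $[y_i,y_j]$ with $[x,y_j]$ by Observation~\ref{obs:metric}(2), we see that $y_i \notin F_\Omega(x)$. All other points of $\CH(y_1,y_2,y_3)$ lie in $\Omega$, so this hull is disjoint from $F_\Omega(x)$.

Let $(\gamma_n)$ recenter points tending to $x$ along a ray, with $\gamma_n x \to x'$ and $\gamma_n y_i \to y_i'$. By Lemma~\ref{lem:benoist}(2), the points $x',y_i',y_j'$ are the vertices of a triangle $S_{ij}$ whenever $i \neq j$. In particular the $y_i'$ are distinct. By Lemma~\ref{lem:benoist}(1) their convex hull lies in $\Lambda$, so after relabeling $y_2' \in (y_1',y_3')$. But then the edge $(x',y_2')$ of $S_{12}$ lies in $S_{13} \subset \Omega$, which is absurd.
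\end{proof}

\begin{corollary}\label{cor:touch} \
\begin{enumerate}
\item Distinct triangles have disjoint boundaries.
\item If $S$ is a triangle and $[p,x)$ is a ray with $x \notin \partial S$, then $\hil(\cdot,S)$ tends to infinity along $[p,x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\partial S'$ meets $\partial S$, then applying Lemma~\ref{lem:touch} along the edges of $S'$ gives $\partial S' \subset \partial S$. So the two triangles span the same plane and are equal. In (2), Lemma~\ref{lem:touch} shows that $F_\Omega(x) \cap \overline{S} = \emptyset$, and Observation~\ref{obs:metric}(3) applies.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:exit}
Suppose that rays $[p_n,x_n)$ converge to a ray $[p,x)$ in a triangle $S$, and that $x_n \notin \partial S$ for all $n$. Then, along a subsequence, there are $q_n \in [p_n,x_n)$ and $\gamma_n \in \Gamma$ such that $\gamma_n[q_n,x_n)$ converges to a ray which is not flat.
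\end{lemma}

\begin{proof}
For large $n$ we have $\hil(p_n,S)<1$, so Corollary~\ref{cor:touch}(2) gives $q_n \in [p_n,x_n)$ with $\hil(q_n,S)=1$. These points accumulate only in $[p,x] \setminus S = \{x\}$, so $\hil(p,q_n) \to \infty$. Recenter them and pass to a subsequence so that
\[
\gamma_n q_n \to q \in \Cc, \qquad \gamma_n x_n \to x', \qquad \gamma_n p \to p', \qquad \gamma_n S \to S',
\]
where $S'$ is a triangle. Then $q \notin S'$ because $\hil(q_n,S)=1$, and $p' \in \partial S'$ because $\hil(p,q_n) \to \infty$. Since $\hil(p_n,p) \to 0$, we also have $\gamma_n p_n \to p'$. Hence $q \in (p',x')$.

Suppose $[q,x')$ lies in a triangle $S''$. Then $p'$ lies in the plane of $S''$, so $p' \in \partial S' \cap \partial S''$. Corollary~\ref{cor:touch}(1) gives $S'=S''$, which contradicts $q \notin S'$.
\end{proof}

\begin{corollary}\label{cor:exit}
Suppose $x \in \Lambda$ is not on the boundary of any triangle, and let $p \in \Cc$. Then there are $q_n \in [p,x)$ tending to $x$ and $\gamma_n \in \Gamma$ such that $\gamma_n[q_n,x)$ converges to a ray which is not flat. Moreover, $F_\Omega(x) = \{x\}$.
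\end{corollary}

\begin{proof}
Start with any $q_n \in [p,x)$ tending to $x$ and any $\gamma_n$ such that $\gamma_n[q_n,x)$ converges to a ray. If that ray is flat, apply Lemma~\ref{lem:exit} to this sequence of rays. This replaces $\gamma_n$ by another element and $q_n$ by a point of $[q_n,x)$, and makes the limit non-flat.

If $F_\Omega(x)$ were a segment $(a,b)$, then $[a,b] \subset \Lambda$ by Lemma~\ref{lem:faces}. Lemma~\ref{lem:benoist}(2), applied to $\CH(p,a,b)$, would then show that the limit ray is flat.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that each of (2), (3), and (4) implies (1), and then that (1) implies all three.

\subsection{(2), (3), or (4) $\Rightarrow$ (1)}
Suppose (1) fails, and take $S_1,S_2,\dots$ from Lemma~\ref{lem:bigface}. These triangles have a common point, so (2) fails by Observation~\ref{obs:locfin}.

Either of (3) and (4) would make $\Cc$ hyperbolic relative to subsets quasi-isometric to $\Rb^2$. For (3) this is Observation~\ref{obs:triangles}(4), and for (4) it is Theorem~\ref{thm:DS} applied to an orbit map. Since $S_1$ and $S_2$ share a ray, Corollary~\ref{cor:planes} would give $\haus(S_1,S_2)<\infty$. So (3) and (4) fail too.

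\subsection{(1) $\Rightarrow$ (2)}
Assume (1). If infinitely many triangles meet a compact subset of $\Omega$, then there are triangles $S_n$ converging to a triangle $S$, with $S_n \neq S$ for all $n$. Choose rays $[p_n,x_n) \subset S_n$ converging to a ray in $S$. By Corollary~\ref{cor:touch}(1), $x_n \notin \partial S$. Then Lemma~\ref{lem:exit} produces flat rays converging to a ray which is not flat, contrary to Observation~\ref{obs:triangles}(2). So (2) holds by Observation~\ref{obs:locfin}.

\subsection{(1) $\Rightarrow$ (3) and (4)}
Assume (1), and hence (2). We will collapse the boundary of each triangle to a point and apply Theorem~\ref{thm:yaman}.

\begin{lemma}\label{lem:periodic}
There are finitely many $\Gamma$-orbits of triangles. The stabilizer of a triangle $S$ acts co-compactly on $S$ and is virtually $\Zb^2$.
\end{lemma}

\begin{proof}
Choose a compact set $A$ with $\Gamma \cdot A = \Cc$. Every triangle has a translate among the finitely many triangles meeting $A$. Let $g_1S,\dots,g_kS$ be the translates of $S$ which meet $A$. Given $p \in S$, pick $\gamma$ with $\gamma p \in A$. Then $\gamma S = g_iS$ for some $i$, and $g_i^{-1}\gamma \in \Stab_\Gamma(S)$ moves $p$ into the compact set $S \cap \bigcup_j g_j^{-1}A$.

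By Observation~\ref{obs:triangles}(4), a finite index subgroup of $\Stab_\Gamma(S)$ therefore acts properly and co-compactly on a plane by translations. It maps onto $\Zb^2$ with finite kernel, so it is virtually $\Zb^2$.
\end{proof}

For $x,y \in \Lambda$, write $x \sim y$ if $x=y$ or if $x,y \in \partial S$ for some triangle $S$. By Corollary~\ref{cor:touch}(1) this is a $\Gamma$-invariant equivalence relation. Let $\pi : \Lambda \to M$ be the quotient map.

\begin{lemma}\label{lem:quotient}
The map $\pi$ is constant on every segment in $\Lambda$, and hence on every face in $\Lambda$. The space $M$ is compact and metrizable.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:exit}, an interior point of a non-trivial segment in $\Lambda$ lies on the boundary of a triangle. By Lemma~\ref{lem:touch}, the whole segment lies on that boundary.

Any two closed edges of a triangle share a vertex. So $x \sim y$ if and only if $[x,z] \cup [z,y] \subset \Lambda$ for some $z \in \Lambda$. This is a closed condition on $(x,y)$, and the quotient of a compact metrizable space by a closed equivalence relation is compact and metrizable.
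\end{proof}

\begin{lemma}\label{lem:conv}
Let $p \in \Cc$ and suppose $\gamma_n p \to a \in \Lambda$ and $\gamma_n^{-1}p \to b \in \Lambda$. Then $\gamma_n \to \pi(a)$ locally uniformly on $M \setminus \{\pi(b)\}$. In particular, the action of $\Gamma$ on $M$ is a convergence action.
\end{lemma}

\begin{proof}
Suppose $z_n \to z$ and $\gamma_n z_n \to z'$ in $\Lambda$, possibly along a subsequence, with $\pi(z) \neq \pi(b)$. By compactness it is enough to show that $\pi(z') = \pi(a)$. By Lemma~\ref{lem:quotient} the segment $[b,z]$ meets $\Omega$, so there are points $u_n \in [\gamma_n^{-1}p,z_n]$ converging in $\Omega$. Then $\gamma_n u_n \in [p,\gamma_n z_n]$ stays at bounded distance from $\gamma_n p$, so it accumulates at a point of $[p,z'] \cap F_\Omega(a)$. The only point of $[p,z']$ in $\partial\Omega$ is $z'$. Hence $z' \in F_\Omega(a)$ and $\pi(z') = \pi(a)$.
\end{proof}

\begin{lemma}\label{lem:conical}
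If $M$ has at least three points, then it is perfect. If $x \in \Lambda$ is not on the boundary of any triangle, then $\pi(x)$ is conical.
\end{lemma}

\begin{proof}
First let $x \in \Lambda$ be arbitrary, and let $(\gamma_n)$ recenter points $q_n$ tending to $x$ along a ray $[p,x)$. Since $\hil(\gamma_n^{-1}p,q_n)$ is bounded, we may assume that $\gamma_n^{-1}p$ converges to a point of $F_\Omega(x)$ and that $\gamma_n p \to a \in \Lambda$. By Lemma~\ref{lem:conv},
\[
\gamma_n \to \pi(a) \text{ on } M \setminus \{\pi(x)\} \qquad \text{and} \qquad \gamma_n^{-1} \to \pi(x) \text{ on } M \setminus \{\pi(a)\}.
\]
If $M \setminus \{\pi(a)\}$ contains two points, then their images under $\gamma_n^{-1}$ are distinct and both tend to $\pi(x)$. So $\pi(x)$ is not isolated.

If $x$ is not on the boundary of any triangle, take $q_n$ and $\gamma_n$ from Corollary~\ref{cor:exit}. Then $\gamma_n[q_n,x)$ converges to a non-flat ray $[q,x')$, and $q \in (a,x')$. So $a$ and $x'$ are distinct and do not lie on the boundary of a common triangle. Thus $\gamma_n\pi(x) \to \pi(x') \neq \pi(a)$.
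\end{proof}

\begin{lemma}\label{lem:parabolic}
If $S$ is a triangle, then the point $m := \pi(\partial S)$ is bounded parabolic.
\end{lemma}

\begin{proof}
The stabilizer of $m$ is the infinite group $H := \Stab_\Gamma(S)$. By Lemma~\ref{lem:conv} with $p \in S$, every sequence of distinct elements of $H$ converges to $m$ locally uniformly on $M \setminus \{m\}$. So $H$ acts properly discontinuously there.

By Lemma~\ref{lem:periodic} there is a compact set $Q$ with $H \cdot Q = \{ q \in \Omega : \hil(q,S)=1\}$. Let
\[
D := \left\{ x \in \Lambda : [p,x] \cap Q \neq \emptyset \text{ for some } p \in \overline{S} \right\}.
\]
This set is compact. It is disjoint from $\partial S$, because $\overline{S}$ is convex and disjoint from $Q$. By Corollary~\ref{cor:touch}(2), every ray from a point of $S$ to a point of $\Lambda \setminus \partial S$ meets $H \cdot Q$. Hence $H \cdot \pi(D) = M \setminus \{m\}$.
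\end{proof}

We can now finish the proof. Suppose first that $M$ has at least three points, and let $S_1,\dots,S_k$ represent the orbits of triangles, where $k \geq 0$. By the preceding lemmas and Theorem~\ref{thm:yaman}, $\Gamma$ is hyperbolic relative to the virtually $\Zb^2$ subgroups $H_i := \Stab_\Gamma(S_i)$. This is (4). The cosets $\gamma H_i$ correspond bijectively to the triangles $\gamma S_i$. By Lemma~\ref{lem:periodic}, an orbit map sends each coset to within uniformly bounded Hausdorff distance of its triangle. So Theorem~\ref{thm:DS}(2) gives (3).

Finally, suppose that $M$ has at most two points. If there is a triangle $S$, then an infinite group acts properly discontinuously on the finite set $M \setminus \pi(\partial S)$, which must therefore be empty. So $\Lambda = \partial S$, $\Cc = S$, and $\Gamma$ is virtually $\Zb^2$. If there is no triangle, then $\Lambda$ has at most two points. So $\Cc$ is isometric to $\Rb$ and $\Gamma$ is word hyperbolic. In both cases (3) and (4) hold. \qed

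\end{document}
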